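# Existence, Stability, and Irreversibility of Nonextensive Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear von Neumann equation $i\dot\varrho=[H,\varrho^q]$ defines a unique, global, continuous flow on the set of all density matrices, for every self-adjoint $H$ and every $q>0$. The same holds with any continuous function in place of the power. Every stationary state of the $q$-dynamics is stable, whether or not it extremizes the free energy. For any finite number of levels and $q\neq1,2$, every classical mixture with a probability density loses all its coherences between different energies. For $q=2$ this holds for generic $H$, but fails for a single spin.

&nbsp;

Ordinary quantum statistics can take its dynamics for granted. By Stone's theorem the von Neumann equation (vNE) $i\dot\varrho=[H,\varrho]$ has a unique global solution for any self-adjoint $H$ and any initial density matrix. The nonextensive statistics of Tsallis [1] uses the energy $U_q=\mathrm{Tr}\,\varrho^qH$, the entropy $S_q=k_B(1-\mathrm{Tr}\,\varrho^q)/(q-1)$, and the free energy $F_q=U_q-TS_q$. Czachor and Naudts [2] took $U_q$ as a Hamiltonian function and obtained

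$$i\dot\varrho=[H,f(\varrho)]\tag{1}$$

with $f(s)=s^q$. They recognized $F_q$ as an energy-Casimir function [3] and concluded that its strict extrema are dynamically stable. They also exhibited an irreversible decay for one classical mixture of states of a single spin.

This leaves three questions. Does (1) define a dynamics at all for an oscillator or an atom? Which stationary states are stable? Is the decay a general property of the equation? The first question is a real obstacle, because the unbounded operator multiplies the nonlinear term and, for $q<1$, that term is not even Lipschitz continuous.

Much of the subsequent work concerns exact solutions. The Darboux technique for $q=2$ [4,5] was extended to general $f$ in [6], where one finds a Lax pair and a special infinite-dimensional solution. Elliptic solutions are given in [7]. Conservation of the spectrum is known for solutions that are assumed to exist [8]. For matrices and $q=2$, Eq. (1) is an integrable Euler top [9], and its isolated equilibria on generic orbits are Lyapunov stable [10]. Ensembles in integrable systems are known to relax if the frequencies satisfy a nondegeneracy condition in action-angle variables [11]. We are not aware of a general existence or uniqueness theorem for (1) with unbounded $H$, nor of a proof of its irreversibility beyond a single spin.

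Let $H$ be any self-adjoint operator on a separable Hilbert space and $f$ any continuous real function on $[0,1]$. We write $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_1$ for the operator, Hilbert-Schmidt, and trace norms, and $\mathcal S$ for the set of density matrices. If a sequence in $\mathcal S$ converges weakly to an element of $\mathcal S$, then it converges in trace norm [12]. By a *solution* we mean any weakly continuous curve in $\mathcal S$ such that

$$i\frac{d}{dt}\langle\psi|\varrho\psi'\rangle=\langle H\psi|f(\varrho)\psi'\rangle-\langle\psi|f(\varrho)H\psi'\rangle\tag{2}$$

for all $\psi,\psi'$ in the domain $D(H)$. Neither the energy nor the entropy need be finite. We shall prove the following three statements.

**(A)** *Through each $\varrho\in\mathcal S$ there passes exactly one solution $\Phi^f_t\varrho$. It exists for all real $t$ and is jointly continuous in $(t,\varrho,f)$, with the trace norm on $\mathcal S$ and the uniform norm on $f$. It conserves the nonzero eigenvalues of $\varrho$, and $\mathrm{Tr}\,B\varrho$ for every bounded $B$ commuting with $H$. If $H\ge0$ and $f$ is nondecreasing with $f(0)=0$, it also conserves $U_f=\mathrm{Tr}\,f(\varrho)H\in[0,\infty]$.*

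**(B)** *Let $f$ be injective, for instance $f(s)=s^q$ with $q>0$. The fixed points are exactly the states $\sigma$ that commute with $H$, and all of them are Lyapunov stable in trace norm. If $s_1\ge s_2\ge\dots$ are the eigenvalues of $\sigma$, then for all $\varrho$, $t$, and $N$*

$$\|\Phi^f_t\varrho-\sigma\|_2=\|\varrho-\sigma\|_2,\qquad \|\Phi^f_t\varrho-\sigma\|_1\le2\sqrt N\,\|\varrho-\sigma\|_2+2\sum_{j>N}s_j.\tag{3}$$

**(C)** *Let the dimension $n$ be finite and $f(s)=s^q$ with $q>0$, $q\ne1$. If $q=2$, assume that no two distinct eigenvalues of $H$ have the sum $2\,\mathrm{Tr}\,H/n$. Then for every probability density $w$ with respect to Lebesgue measure on $\mathcal S$,*

$$\rho(t)=\int d\varrho\,w(\varrho)\,\Phi^f_t\varrho\;\longrightarrow\;\sum_\alpha\Pi_\alpha\,\rho(0)\,\Pi_\alpha\qquad(t\to\pm\infty),\tag{4}$$

*where $\Pi_\alpha$ are the eigenprojectors of $H$. If $q$ is not an integer, the whole probability distribution converges weakly to a stationary one.*

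We begin with (A). For existence we adapt the method of commuting flows, which Killip and Vişan introduced for the Korteweg-de Vries equation [13], to the Lax operator of [4,6]. Uniqueness among all solutions of (2) will need a further argument.

Put $K=(H-i)^{-1}$, and for a sesquilinear form $X$ on $D(H)$ define $\|X\|_*=\|KXK\|$. Commutators with $H$ are always understood as such forms. For bounded self-adjoint $A$ one has $K[H,A]K=[A,K]$. Since $K$ is normal and $\|K-i/2\|=1/2$,

$$\|[H,A]\|_*\le\|A\|,\qquad \|[H,A]\|_*\le2\|KA\|.\tag{5}$$

Equation (2) says that $\varrho(t)$ is continuously differentiable in the norm $\|\cdot\|_*$, with derivative $X_f(\varrho)=-i[H,f(\varrho)]$.

We shall approximate $X_f$ by regular vector fields. Let $\phi(s)=\sum_jb_j(s-z_j)^{-1}$ be a real function given by a finite sum with nonreal poles. Such functions approximate $f$ uniformly on $[0,1]$, by the Stone-Weierstrass theorem. For $\epsilon>0$ put

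$$L_\epsilon=\varrho+\epsilon H,\qquad V(\varrho)=-i[H,\phi(L_\epsilon)]=\frac i\epsilon[\varrho,\phi(L_\epsilon)].\tag{6}$$

The last expression is a smooth vector field on the Banach space of bounded self-adjoint operators. Its integral curves have the form $W\varrho W^\dagger$, with $W$ unitary and $i\dot W=\epsilon^{-1}\phi(L_\epsilon)W$. Hence its flow $\Psi_t$ is global, preserves $\mathcal S$, and conserves eigenvalues. We need three more properties of $\Psi_t$.

First, it conserves $\mathrm{Tr}\,B\varrho$ for bounded $B$ commuting with $H$. Let $P=P_E$ be the spectral projector of $H$ for $[-E,E]$. By the resolvent identity $A=\phi(L_\epsilon)-\phi(\epsilon H)$ is of trace class, and $PVP=-i[HP,PAP]$. Thus $\mathrm{Tr}\,BP\varrho P$ is constant, and we let $E\to\infty$.

Second, it is Lipschitz continuous in $\|\cdot\|_*$. The resolvents $R=(\varrho+\epsilon H-z)^{-1}$ and $R'=(\varrho'+\epsilon H-z)^{-1}$ satisfy

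$$R-R'=\overline{R(H-i)}\;K(\varrho'-\varrho)K\;(H-i)R',\tag{7}$$

where the bar denotes closure. Since $\epsilon HR=1+(z-\varrho)R$, the outer factors are uniformly bounded and norm continuous on $\mathcal S$. From (5), (7), and Gronwall's inequality,

$$\|\Psi_t\varrho-\Psi_t\varrho'\|_*\le e^{C|t|}\|\varrho-\varrho'\|_*,\tag{8}$$

with $C$ depending on $\phi$ and $\epsilon$.

Third, two such flows commute. Let $V'$ be built from $\chi$ and $\eta\ne\epsilon$. Since $L_\epsilon-L_\eta=(\epsilon-\eta)H$, we have $V'=-i[L_\epsilon,\chi(L_\eta)]/(\epsilon-\eta)$. The derivative of $R$ along $V'$ is $-RV'R$, so

$$\partial_{V'}\phi(L_\epsilon)=\frac{i}{\epsilon-\eta}\,[\chi(L_\eta),\phi(L_\epsilon)].\tag{9}$$

The right side is unchanged when $(\phi,\epsilon)$ and $(\chi,\eta)$ are interchanged. Therefore $\partial_{V'}V=\partial_VV'$, which is the required commutation.

Next, given a function $\tau(E)$ that tends to zero as $E\to\infty$, let

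$$\mathcal T=\{\varrho\in\mathcal S:\ \mathrm{Tr}\,\varrho(1-P_E)\le\tau(E)\ \text{for all }E>0\}.$$

Every compact subset of $\mathcal S$ lies in such a set. By the first property, $\mathcal T$ is invariant under all the flows $\Psi$. On $\mathcal T$ one has $\|\varrho-P\varrho P\|\le2\sqrt{\tau(E)}$, and so

$$\|\varrho-\varrho'\|\le(1+E^2)\|\varrho-\varrho'\|_*+4\sqrt{\tau(E)}.\tag{10}$$

To compare $V$ with $X_f$ on $\mathcal T$, note that $\|\phi(L+A)-\phi(L)\|\le\Lambda\|A\|$ for self-adjoint $L$ and bounded self-adjoint $A$, with $\Lambda=\sum_j|b_j|/|\mathrm{Im}\,z_j|^2$. Moreover $P\phi(P\varrho P+\epsilon H)=P\phi(P\varrho P+\epsilon HP)$. It follows that

$$\|P(\phi(L_\epsilon)-\phi(\varrho))\|\le\Lambda\big(4\sqrt{\tau(E)}+\epsilon E\big).$$

Using $\|K(1-P)\|\le1/E$ and both parts of (5), we get

$$\sup_{\mathcal T}\|V-X_f\|_*\le\max_{[0,1]}|f-\phi|+2\Lambda\big(4\sqrt{\tau(E)}+\epsilon E\big)+\frac4E\sup_{\mathbb R}|\phi|.\tag{11}$$

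The right side becomes arbitrarily small if we choose first $\phi$, then $E$, then $\epsilon$. There is thus a sequence of fields $V_k$, with distinct $\epsilon_k$, for which $e_k=\sup_{\mathcal T}\|V_k-X_f\|_*\to0$.

We can now construct the solution. Because the flows commute, $u(s)=\Psi^k_{t-s}\Psi^l_s\varrho$ satisfies $\dot u=V_l(u)-V_k(u)$. Hence, for $\varrho\in\mathcal T$,

$$\|\Psi^l_t\varrho-\Psi^k_t\varrho\|_*\le|t|\sup_{\mathcal T}\|V_l-V_k\|_*\le|t|(e_k+e_l).\tag{12}$$

By (10), $\Psi^k_t\varrho$ converges in operator norm, uniformly for $\varrho\in\mathcal T$ and bounded $t$. The limit $\Phi^f_t\varrho$ is positive and compact and has the same nonzero eigenvalues as $\varrho$. It therefore lies in $\mathcal S$, the convergence holds in trace norm, and $\mathrm{Tr}\,B\varrho$ is conserved. Passing to the limit in $\Psi_t^k\varrho=\varrho+\int_0^tV_k(\Psi^k_s\varrho)\,ds$ shows that it solves (2).

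To prove uniqueness, let $\varrho(s)$, $0\le s\le t$, be *any* solution. Its range is compact, so we may choose $\mathcal T$ to contain it. Fix $k$ and put $u(s)=\Psi^k_{t-s}\varrho(s)$. For every $l\ne k$, as $h\downarrow0$,

$$\|\varrho(s+h)-\Psi^l_h\varrho(s)\|_*\le he_l+o(h).$$

Apply $\Psi^k_{t-s-h}$ to both terms. By (8) and commutation,

$$\|u(s+h)-\Psi^l_h\Psi^k_{-h}u(s)\|_*\le e^{C_kt}he_l+o(h).$$

By (12), $\Psi^l_h\Psi^k_{-h}u(s)$ is within $h(e_k+e_l)$ of $u(s)$. So the upper right Dini derivative of the continuous function $\|u(s)-u(0)\|_*$ is everywhere at most $e_k+(1+e^{C_kt})e_l$. This function does not depend on $l$, and the limit $l\to\infty$ removes the large constant $C_k$. We are left with

$$\|\varrho(t)-\Psi^k_t\varrho(0)\|_*\le te_k.$$

Letting $k\to\infty$ gives $\varrho(t)=\Phi^f_t\varrho(0)$. Negative times are treated in the same way. In particular $\Phi^f_t$ is a group and does not depend on the choices made.

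As a uniform limit of continuous maps, $\Phi^f$ is continuous on $\mathbb R\times\mathcal T$. Any convergent sequence of states lies in one $\mathcal T$, so it is continuous on $\mathbb R\times\mathcal S$. If the field $V_l$ in the first inequality of (12) approximates $X_g$ instead of $X_f$, then (5) gives

$$\|\Phi^f_t\varrho-\Phi^g_t\varrho\|_*\le|t|\max_{[0,1]}|f-g|.\tag{13}$$

Together with (10) this proves joint continuity. It also shows that the $q$-dynamics differs from the linear one in $\|\cdot\|_*$ by at most $|t|\,|q-1|/(e\min\{1,q\})$, for every $H$ and every state.

It remains to show that $U_f$ is conserved. Let $R=(\varrho-\epsilon H-i)^{-1}$ along a solution. By (7), $R$ is differentiable in norm, and

$$\dot R=-RX_fR=-\frac i\epsilon[f(\varrho),R].$$

The operators $\varrho(t)-\epsilon H$ are therefore unitarily equivalent. Let $p_1\ge p_2\ge\dots$ be the eigenvalues of $\varrho$, continued by zeros if necessary. When $p_r>p_{r+1}$, let $Q_r$ project on the first $r$ eigenvectors. For $H\geq0$ the quantity

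$$\mu_r(\epsilon)=\inf_Q\big\{\mathrm{Tr}\,QH+\epsilon^{-1}(p_1+\dots+p_r-\mathrm{Tr}\,Q\varrho)\big\}$$

is then conserved. Here $Q$ runs over projectors of rank $r$, and $\mathrm{Tr}\,QH=\sup_E\mathrm{Tr}\,QHP_E$ is lower semicontinuous in $Q$.

The expression in parentheses is at least $\frac12(p_r-p_{r+1})\|Q-Q_r\|_2^2$. So $\mu_r(\epsilon)$ increases as $\epsilon\downarrow0$, and it never exceeds $\mathrm{Tr}\,Q_rH$. If it stays bounded, approximate minimizers converge to $Q_r$. By lower semicontinuity its limit is $\mathrm{Tr}\,Q_rH$, finite or not. Each $\mathrm{Tr}\,Q_rH$ is thus conserved, and so is

$$U_f=\sum_r\big(f(p_r)-f(p_{r+1})\big)\mathrm{Tr}\,Q_rH,$$

where terms with zero coefficient are omitted. This completes the proof of (A). In particular, for $H\ge0$ the free energy $F_q$ is conserved whenever $U_q$ and $S_q$ are finite.

With the flow at our disposal, stability is elementary. A state $\sigma$ is fixed if and only if $[K,f(\sigma)]=0$. For injective $f$ this means that $\sigma$ commutes with $H$. We may then take $B=\sigma$ in (A), and all three terms of

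$$\|\varrho-\sigma\|_2^2=\mathrm{Tr}\,\varrho^2-2\,\mathrm{Tr}\,\sigma\varrho+\mathrm{Tr}\,\sigma^2$$

are conserved. This is the first part of (3). (For a three-level system with $q=2$, the conservation of the diagonal elements was noticed in [5].)

For the second part, let $\sigma_N$ be the truncation of $\sigma$ to its $N$ largest eigenvalues. Since $\sigma-\varrho$ is traceless,

$$\tfrac12\|\sigma-\varrho\|_1=\mathrm{Tr}(\sigma-\varrho)_+\le\mathrm{Tr}(\sigma_N-\varrho)_++\sum_{j>N}s_j.$$

The operator $\sigma_N-\varrho$ has at most $N$ positive eigenvalues, and they are bounded by the corresponding eigenvalues of $\sigma-\varrho$. Their sum is therefore at most $\sqrt N\|\sigma-\varrho\|_2$, which proves (3). Stability follows by taking first $N$ large and then $\varrho$ close to $\sigma$.

Statement (B) covers every $q$-equilibrium state at any temperature, without a condition on the second variation of $F_q$. It also covers states with arbitrarily ordered populations. Dynamic stability therefore does not single out thermodynamic equilibrium. By (3), no fixed point attracts any other orbit, so relaxation to a stationary state can occur only for ensembles.

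The single spin of [2], with $H=-\mu\sigma_z$, shows what to expect. A state with eigenvalues $\lambda$ and $1-\lambda$ precesses with frequency

$$2\mu\,\frac{\lambda^q-(1-\lambda)^q}{2\lambda-1}.$$

The fraction equals $1$ at $\lambda=1$ and $q2^{1-q}$ at $\lambda=1/2$, so it is nonconstant for $q\neq1,2$. For such $q$, take an $H$ with an unbounded set of eigenvalues and place the spin on two widely separated levels. Arbitrarily close states then acquire opposite phases at a given time $t\neq0$, so the continuity in (A) cannot in general be uniform. For $q=2$ the fraction is identically $1$ and every mixture evolves periodically. The irreversibility asserted in [2] for all $q\ne1$ thus has an exception, and the extra hypothesis in (C) cannot simply be dropped.

We now prove (C). For $n>2$ the frequencies are not available in elementary form, and we shall avoid computing them. Take $H=\mathrm{diag}(E_1,\dots,E_n)$ with $\mathrm{Tr}\,H=0$, which is no restriction. Write $\varrho=\mathbf 1/n+y$, with $y$ in the space $M$ of traceless Hermitean matrices, and let $\Omega\subset M$ be the set where $\varrho>0$. For continuous $G$ we study

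$$J(t)=\int w(y)\,G(y(t))\,dy.$$

By approximation in $L^1$, which is uniform in $t$, we may assume that $w$ is continuous with compact support in $\Omega$.

We use the polynomial vector fields of Manakov, Mishchenko, and Fomenko [9]. They are defined on $M$ by

$$-i[H,(x+\lambda H)^m]=\sum_{l=0}^{m-1}\lambda^lY_{ml}(x),\qquad 1\le m\le n-1.\tag{14}$$

In particular $Y_{m,m-1}(x)=-i[H^m,x]$. Formula (9) holds for polynomials as well, so these fields commute.

For $\eta\ne\lambda$ the left side of (14) is a commutator with $x+\eta H$. The fields therefore conserve the collection $I(x)$ of coefficients of the polynomial $\det(\zeta-x-\eta H)$ in $\zeta$ and $\eta$. In particular they conserve $\mathrm{Tr}\,x^2$, so they are complete. They also preserve Lebesgue measure, because the Jacobian matrix of the left side of (14) is the product of the antisymmetric map $-i[H,\cdot\,]$ and a Hessian, and so is traceless.

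The fields $Y_{ml}$ thus generate a measure-preserving action $\Theta_\theta$ of $\mathbb R^d$ on $M$, with $d=n(n-1)/2$. The corresponding unitary group on $L^2(M)$ commutes with multiplication by functions of $I$. Let $\mathsf E(dI,d\xi)$ be their joint spectral measure, so that composition with $\Theta_\theta$ is $\int e^{i\theta\cdot\xi}d\mathsf E$.

The $q$-dynamics can be expressed through this action. If $y\in\Omega$ has the characteristic polynomial $p$, the Cayley-Hamilton theorem gives $f(\mathbf 1/n+y)=\sum_{m=0}^{n-1}c_my^m$, where

$$\sum_{m=0}^{n-1}c_ms^m=\frac1{2\pi i}\oint\frac{f(1/n+\zeta)}{p(\zeta)}\,\frac{p(\zeta)-p(s)}{\zeta-s}\,d\zeta.\tag{15}$$

The contour surrounds the eigenvalues of $y$ in the half-plane $\mathrm{Re}\,\zeta>-1/n$. Now substitute $y=ax+bH$, with constants $a\ne0$ and $b$. (For quadratic equations a related covariance under shifting and rescaling appears in [5].) Equation (1) becomes

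$$\dot x=\sum_{m,l}\gamma_{ml}\,Y_{ml}(x),\qquad\gamma_{ml}=c_m\,a^{m-1-l}\,b^l.\tag{16}$$

The coefficients $\gamma=\gamma(a,b;I)$ depend on $x$ only through $I(x)$, so the solution is $x_{ab}(t)=\Theta_{t\gamma}x$. By (15) they are real analytic in $(a,b)$ on the open convex set

$$D_I=\{(a,b):\ \mathbf 1/n+ax+bH>0\},$$

*including its points with $a=0$*. For $x\in\Omega$ this set contains both $(1,0)$ and $(0,0)$.

Let $\mathcal C=I^{-1}(I(\mathrm{supp}\,w))$, a compact invariant subset of $\Omega$, and define the finite complex measure $\nu=\langle w,\mathsf E(\cdot)1_{\mathcal C}G\rangle$. For $(a,b)$ near $(1,0)$,

$$J_{ab}(t):=\int w(x)\,G(x_{ab}(t))\,dx=\int e^{it\omega(a,b)}\,\nu(dI,d\xi),\qquad\omega(a,b)=\gamma(a,b;I)\cdot\xi.\tag{17}$$

This is immediate if $\gamma$ is replaced by a step function of $I$, and follows in general by dominated convergence. On the other hand, a change of variables gives

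$$J(t)=\int a^{n^2-1}\,w(ax+bH)\,G(ax_{ab}(t)+bH)\,dx.$$

By uniform continuity of $w$ and $G$, it follows that $J_{ab}(t)\to J(t)$ as $(a,b)\to(1,0)$, *uniformly in $t$*.

Average (17) over a small square centered at $(1,0)$. Let $Z$ be the set of $(I,\xi)$ for which $\omega$ is constant on $D_I$. Outside $Z$, analyticity implies that the gradient of $\omega$ vanishes only on a null set. The image under $\omega$ of Lebesgue measure on the square is then absolutely continuous, and the average of $e^{it\omega}$ tends to zero by the Riemann-Lebesgue lemma. We apply dominated convergence and then shrink the square. Since $Z$ does not depend on the square,

$$J(t)-\int_Ze^{it\omega(0,0)}\,d\nu\;\longrightarrow\;0\qquad(t\to\pm\infty).\tag{18}$$

Constancy of $\omega$ can now be tested near $(0,0)$, where the dynamics is explicit.

Take $G(x)=x_{jk}$ with $E_j\ne E_k$. Then $1_{\mathcal C}G$ is an eigenfunction of the linear flows generated by $Y_{m,m-1}$, so $\nu$ is carried by the set where $\xi_{m,m-1}=E_k^m-E_j^m$. At $a=0$ only the terms with $l=m-1$ survive in (16), and the $c_m$ interpolate $f(1/n+\cdot)$ on the spectrum of $bH$. Hence, for small $b$,

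$$\omega(0,b)=\frac{f(1/n+bE_k)-f(1/n+bE_j)}{b}=\sum_{r\ge1}\binom qr n^{r-q}\,(E_k^r-E_j^r)\,b^{r-1}.\tag{19}$$

For $q\ne1,2$ the binomial coefficients with $r=2,3$ are nonzero. Constancy would require $E_j^2=E_k^2$ and $E_j^3=E_k^3$, which is impossible. For $q=2$ it would require $E_j=-E_k$, which is excluded by hypothesis. So $\nu$ vanishes on $Z$, and $\rho_{jk}(t)\to0$. The elements with $E_j=E_k$ are conserved by (A). This proves (4).

Finally, let $q$ be noninteger and $G$ arbitrary. Almost every $x$ has distinct eigenvalues $x_1,\dots,x_n$, and these are determined by $I$. Define $\kappa_j$ by the Vandermonde system $\sum_j\kappa_jx_j^m=\xi_{m0}$, $0\le m<n$, with $\xi_{00}=0$. For small $a$, (16) gives

$$\omega(a,0)=\frac1a\sum_j\kappa_j\,f(1/n+ax_j)=\sum_{r\ge1}\binom qr n^{r-q}\,a^{r-1}\sum_j\kappa_jx_j^r.$$

No binomial coefficient vanishes. On $Z$ we therefore have $\sum_j\kappa_jx_j^r=0$ for all $r\ge2$, which forces $\kappa_jx_j^2=0$ for each $j$. The term $r=1$ then vanishes too, so $\omega(0,0)=0$. By (18), $J(t)$ converges for every continuous $G$. The limit defines a probability measure on the compact set $\mathcal S$. Replacing $G$ by $G\circ\Phi^f_s$ shows that this measure is stationary, and (C) is proved.

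The density $w$ in (C) may be concentrated in an arbitrarily small ball, so an arbitrarily small uncertainty in the preparation produces complete dephasing. The limit (4) is an average of unitary transforms of $\rho(0)$. By strict concavity, both its $q$-entropy and its von Neumann entropy exceed those of $\rho(0)$, unless $\rho(0)$ commutes with $H$. The limit is a stable fixed point by (B). It retains the initial populations, however, so in general it is not a $q$-equilibrium state.

Statements (A) and (B) hold in any dimension, whereas we have proved (C) only for finitely many levels and without a rate. In the excluded case $q=2$, $E_j=-E_k\neq0$, Eqs. (18) and (19) give $\rho_{jk}(t)=c\,e^{-2i(E_j-E_k)t/n}+o(1)$ for a constant $c$, while the other coherences between different energies still decay. For $n=2$ one has $c=\rho_{12}(0)$. Whether $c$ can be nonzero for $n\ge3$ remains open.

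---

[1] C. Tsallis, J. Stat. Phys. **52**, 479 (1988).

[2] M. Czachor and J. Naudts, Phys. Rev. E **59**, R2497 (1999), quant-ph/9809061. See also J. Naudts and M. Czachor, in *Nonextensive Statistical Mechanics and Its Applications*, Lecture Notes in Physics 560 (Springer, 2001).

[3] D. D. Holm, J. E. Marsden, T. Ratiu, and A. Weinstein, Phys. Rep. **123**, 1 (1985).

[4] S. B. Leble and M. Czachor, Phys. Rev. E **58**, 7091 (1998).

[5] M. Czachor, M. Kuna, S. B. Leble, and J. Naudts, *Nonlinear von Neumann-type equations*, quant-ph/9904110.

[6] N. V. Ustinov, S. B. Leble, M. Czachor, and M. Kuna, *Darboux-integration of $i\dot\rho=[H,f(\rho)]$*, quant-ph/0005030.

[7] J. Naudts and M. Kuna, *Special solutions of nonlinear von Neumann equations*, math-ph/0506020.

[8] M. Czachor and M. Marciniak, Phys. Lett. A **239**, 353 (1998).

[9] S. V. Manakov, Funct. Anal. Appl. **10**, 328 (1976); A. S. Mishchenko and A. T. Fomenko, Izv. Akad. Nauk SSSR Ser. Mat. **42**, 396 (1978).

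[10] T. S. Ratiu and D. Tarama, J. Differential Equations **259**, 7284 (2015).

[11] C. Mitchell, J. Math. Phys. **60**, 052702 (2019); M. Moreno, P. Rioseco, and H. Van Den Bosch, *Mixing in an anharmonic potential well*, arXiv:2201.07019.

[12] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chap. 2.

[13] R. Killip and M. Vişan, Ann. of Math. **190**, 249 (2019), arXiv:1802.04851.
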